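\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Every graph of maximum degree $\Delta$ is packing $(1^{\Delta-t},2^{7t^2})$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A packing $(1^j,2^k)$-coloring splits the vertices of a graph into $j$ independent sets and $k$ sets in which all distances are at least $3$. For graphs of maximum degree $\Delta$, Brooks' theorem and the Moore bound describe the extreme cases $k=0$ and $j=0$. Most of what is known between these extremes concerns subcubic graphs.

We determine the whole trade-off up to a constant factor. For all $1\le t\le\Delta$, every graph of maximum degree $\Delta$ is packing $(1^{\Delta-t},2^{7t^2})$-colorable, and $7t^2$ cannot be replaced by anything below $\lfloor (t+2)^2/4\rfloor$. More generally, for every sequence $S$ with bounded entries we decide, up to a constant factor, whether all graphs of maximum degree $\Delta$ are packing $S$-colorable. For $t=1$ and large $\Delta$ we obtain an exact answer: every graph of maximum degree $\Delta$ is packing $(1^{\Delta-1},2,3)$-colorable, and neither the $2$ nor the $3$ can be increased, even if further such colors are added in any bounded number. This is the large-degree form of a question of Gastineau and Togni, whose original case $\Delta=3$ remains open.

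\vspace{3mm}\noindent\emph{Keywords}: packing colorings; Brooks' theorem; square coloring; bounded degree graphs
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $\Delta\ge3$ throughout. An \emph{$s$-packing} of a graph $G$ is a set of vertices whose pairwise distances in $G$ exceed $s$. Given a non-decreasing sequence $S=(s_1,\ldots,s_k)$ of positive integers, $G$ is \emph{packing $S$-colorable} if $V(G)$ can be split into possibly empty sets $V_1,\ldots,V_k$ with each $V_i$ an $s_i$-packing. Exponents denote repeated entries. The notion is due to Goddard and Xu~\cite{GX}, and it extends the packing chromatic number of Goddard, Hedetniemi, Hedetniemi, Harris, and Rall~\cite{GHHHR}.

Much of the work on this topic concerns subcubic graphs, and was driven by the conjecture of Bre\v sar, Klav\v zar, Rall, and Wash~\cite{BKRW} that their $1$-subdivisions have packing chromatic number at most $5$. Balogh, Kostochka, and Liu~\cite{BKL} obtained the bound $8$. Liu, Zhang, and Zhang~\cite{LZZ} lowered it to $6$ by finding packing $(1,1,2,2,3)$-colorings of all subcubic graphs. Hou, Liu, and Wang~\cite{HLW} then settled the conjecture by showing that the Petersen graph is the only connected subcubic graph with no packing $(1,1,2,2)$-coloring. A stronger statement is still open; the claw-free case was proved by Mortada, El Zein, and Al Hajjar~\cite{MEA}.

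\begin{question}[Gastineau and Togni~\cite{GT}]\label{q:GT}
Is every connected subcubic graph other than the Petersen graph packing $(1,1,2,3)$-colorable?
\end{question}

As pointed out in~\cite{LZZ,HLW,MT}, these results belong to a general problem. Packing $(1^j,2^k)$-colorings interpolate between proper colorings and colorings of the square, and one would like to know how $k$ must grow as $j$ falls. For $1\le t\le\Delta$, let $k(\Delta,t)$ be the least $k$ such that every graph of maximum degree at most $\Delta$ is packing $(1^{\Delta-t},2^k)$-colorable. Greedy coloring gives the Moore bound $k(\Delta,\Delta)\le\Delta^2+1$. Mortada and Togni~\cite{MT} asked what happens when both kinds of colors are present, and proved $k(\Delta,1)\le\Delta$. Sparse and planar graphs were studied by Choi and Liu~\cite{CL} and by Liu, Xu, and Zhang~\cite{LXZ}.

Our main result determines $k(\Delta,t)$ up to an absolute constant factor for all $\Delta$ and $t$. Its order of magnitude does not depend on $\Delta$ at all.

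\begin{thm}\label{thm:main}
For all $1\le t\le\Delta$,
\[
\left\lfloor\frac{(t+2)^2}{4}\right\rfloor\le k(\Delta,t)\le 7t^2 .
\]
\end{thm}

Thus, after $\Delta-t$ ordinary colors have been spent, what remains costs about as much as coloring the square of a graph of maximum degree $t$. The same method handles all distances. Define the \emph{weight} of a sequence $S$ by
\[
w_\Delta(S)=\sum_{i:\,s_i\ge2}\Delta^{2-s_i}.
\]

\begin{thm}\label{thm:general}
Let $1\le t\le\Delta$ and $D\ge2$. Let $S$ be a sequence with exactly $\Delta-t$ entries equal to $1$ and no entry larger than $D$.
\begin{enumerate}
\item[(a)] If $w_\Delta(S)\ge 40D^2t^2$, then every graph of maximum degree at most $\Delta$ is packing $S$-colorable.
\item[(b)] If $w_\Delta(S)<(4D)^{1-D}t^2$, then some graph of maximum degree at most $\Delta$ is not packing $S$-colorable.
\end{enumerate}
\end{thm}

In particular, for fixed $d\ge2$, the number of $d$-packings needed in addition to $\Delta-t$ independent sets is $\Theta(t^2\Delta^{d-2})$.

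Theorems~\ref{thm:main} and~\ref{thm:general} have self-contained proofs. Our third result is exact, and it uses the Borodin--Kostochka conjecture~\cite{BK} in the range where it is known.

\begin{thm}[Reed~\cite{R}]\label{thm:reed}
There is a constant $\Delta_0\ge9$ such that every graph of maximum degree $\Delta\ge\Delta_0$ with no clique on $\Delta$ vertices is $(\Delta-1)$-colorable.
\end{thm}

The conjecture is that $\Delta_0=9$ works. Recent preprints give $\Delta_0=5.3\times10^6$~\cite{LSWZ} and $\Delta_0=750$~\cite{C}.

\begin{thm}\label{thm:exact}
Let $\Delta\ge\Delta_0$, $1\le k\le\Delta/2$, and $2\le s_1\le\cdots\le s_k$. All graphs of maximum degree at most $\Delta$ are packing $(1^{\Delta-1},s_1,\ldots,s_k)$-colorable if and only if $k\ge2$, $s_1=2$, and $s_2\le3$.
\end{thm}

So for large $\Delta$ the analogue of Question~\ref{q:GT} has a positive answer with no exceptional graph, and the pair $(2,3)$ proposed by Gastineau and Togni is precisely the extremal one.

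We do not settle Question~\ref{q:GT} itself, and for $\Delta=3$ the constant in Theorem~\ref{thm:main} is weaker than what is known. For subcubic graphs our arguments give only the following case.

\begin{cor}\label{cor:cubic}
Every subcubic graph with no induced odd cycle of length at least $5$ is packing $(1,1,2,3)$-colorable.
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For the lower bound, let $e=\lfloor t/2\rfloor$ and consider the Cartesian product $K_{\Delta+1-e}\,\square\,K_{e+1}$. It is $\Delta$-regular and has diameter at most $2$. In each of its $e+1$ copies of $K_{\Delta+1-e}$, any $\Delta-t$ independent sets miss at least $t+1-e$ vertices. Each missed vertex needs its own $2$-packing. Hence
\[
k(\Delta,t)\ge(e+1)(t+1-e)=\lfloor(t+2)^2/4\rfloor .
\]

For the upper bound, fix a graph $G$ of maximum degree at most $\Delta$ and put $q=\Delta-t$. A proper coloring of a subset of $V(G)$ with colors from $\{1,\ldots,q\}$ is \emph{optimal} if it colors as many vertices as possible. Following~\cite{LZZ}, where $q=2$, we start from an optimal coloring and call the colored vertices \emph{black} and the others \emph{red}. The new step is to move all red vertices simultaneously so that no vertex of $G$ sees many of them.

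Let $r$ be red. A neighbour $v$ of $r$ is \emph{solitary for $r$} if $v$ is black and no other neighbour of $r$ has the same color as $v$. Every other neighbour of $r$, red or black, is a \emph{port} of $r$. If $v$ is solitary for $r$, we may \emph{switch} $r$ and $v$: give $r$ the color of $v$ and make $v$ red. The result is again optimal. Such moves are standard in proofs of Brooks-type theorems; see~\cite{CR}. A black vertex is \emph{heavy} if it has at least $t+2$ red neighbours.

The first lemma collects the local consequences of optimality. The idea of part (ii) goes back at least to Fajtlowicz~\cite{F}.

\begin{lemma}\label{lem:local}
In an optimal coloring, let $r$ be a red vertex with $\rho$ red neighbours.
\begin{enumerate}
\item[(i)] The vertex $r$ has at most $2(t-\rho)$ black ports and at least $\Delta-2t$ solitary neighbours. In particular, $\rho\le t$ and $r$ has at most $2t$ ports.
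\item[(ii)] If some vertex is solitary both for $r$ and for another red vertex $r'$, then $rr'\in E(G)$.
\item[(iii)] No solitary neighbour of $r$ is heavy, and $r$ has at most $t-\rho$ heavy neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $r$ has $\sigma$ solitary neighbours and $\nu$ black ports. All $q$ colors appear on $N(r)$, so $\sigma+\nu/2\ge\Delta-t$. Also $\sigma+\nu+\rho\le\Delta$. Subtracting gives $\nu/2\le t-\rho$, and then $\sigma\ge\Delta-t-\nu/2\ge\Delta-2t$.

(ii) Otherwise we could uncolor that vertex and give its color to both $r$ and $r'$.

(iii) Suppose that, for some color $c$, all neighbours of $r$ with color $c$ are heavy. Each of them has at most $q-2$ black neighbours, so it can be recolored with a color other than $c$. They are pairwise nonadjacent, so we may recolor all of them and then give $c$ to $r$, contradicting optimality. Hence each of the $q$ colors appears on a neighbour of $r$ that is not heavy. Both assertions follow.
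\end{proof}

We also need a rounding lemma. It is an instance of the method of Beck and Fiala~\cite{BF}, in the form used by Kir\'aly, Lau, and Singh~\cite{KLS}; we include the proof.

\begin{lemma}\label{lem:round}
Let $m$ and $p$ be positive integers, and let $X_1,\ldots,X_n$ be disjoint sets of size $m$ with union $X$. Let $(Z_j)$ be a finite family of subsets of $X$ such that each element lies in $Z_j$ for at most $p$ indices $j$. Then there is a set $T$ with exactly one element in each $X_i$ such that $|T\cap Z_j|\le|Z_j|/m+p$ for all $j$.
\end{lemma}

\begin{proof}
We modify a vector $x\in[0,1]^X$, starting from $x_v=1/m$ for all $v$. Write $x(Y)=\sum_{v\in Y}x_v$ and $F=\{v:0<x_v<1\}$. Before each step we permanently discard every $Z_j$ with $\sum_{v\in Z_j\cap F}(1-x_v)\le p$. We maintain the equations $x(X_i)=1$ for all $i$, and $x(Z_j)=|Z_j|/m$ for all $Z_j$ not yet discarded.

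Suppose $F\ne\emptyset$. If $X_i$ meets $F$, then $x(X_i\cap F)=1$. So exactly $\sum_{v\in F}x_v$ of the sets $X_i$ meet $F$. Since each element lies in at most $p$ of the $Z_j$, fewer than $\sum_{v\in F}(1-x_v)$ of them are still undiscarded. Thus fewer than $|F|$ of our equations involve the coordinates in $F$. We can therefore move these coordinates along a line, preserving all the equations, until one of them reaches $0$ or $1$.

The process ends at the indicator vector of a set $T$. Coordinates outside $F$ never change, so $x(Z_j)$ grows by at most $p$ after $Z_j$ is discarded.
\end{proof}

The next lemma is the heart of the proof. Put $\lambda=\lfloor 9t/2\rfloor+1$, and note that $\lambda\le5t$.

\begin{lemma}\label{lem:load}
There is an optimal coloring in which every vertex of $G$ has at most $\lambda$ red neighbours.
\end{lemma}

\begin{proof}
If $\Delta\le4t+1$, any optimal coloring will do. So assume $\Delta\ge4t+2$. Then
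\[
m:=\left\lfloor\frac{\Delta-2t}{t+1}\right\rfloor\ge2
\qquad\text{and}\qquad
\Delta\le m(t+1)+3t .
\]
Fix an optimal coloring $\varphi$ with red set $R$.

By Lemma~\ref{lem:local}(i), each $r\in R$ has at most $t$ red neighbours and at least $m(t+1)$ solitary neighbours, and the latter have distinct colors. We can therefore greedily choose, for each $r\in R$, a set $X_r$ of $m$ vertices solitary for $r$ such that
\begin{equation}\label{eq:reserve}
\varphi(X_r)\cap\varphi(X_{r'})=\emptyset
\quad\text{whenever } r,r'\in R \text{ and } rr'\in E(G).
\end{equation}
By Lemma~\ref{lem:local}(ii) and~\eqref{eq:reserve}, the sets $X_r$ are pairwise disjoint.

Choose any vertices $v_r\in X_r$ for $r\in R$. Uncolor all of them, and give each $r$ the color $\varphi(v_r)$. The only neighbour of $r$ that had this color is now uncolored, and adjacent vertices of $R$ receive different colors by~\eqref{eq:reserve}. So we obtain an optimal coloring with red set $\{v_r:r\in R\}$. It remains to choose the $v_r$ well.

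Call a vertex of $G$ \emph{crowded} if it has a neighbour in $X_r$ for at least $2t+2$ different $r\in R$.

\begin{claim}\label{cl:crowded}
For every $r\in R$, each $v\in X_r$ has at most $2t$ crowded neighbours.
\end{claim}

\begin{proof}
Switch $r$ and $v$ in $\varphi$ to obtain $\varphi'$. In $\varphi'$ the red vertex $v$ has at most $2t$ ports. It is therefore enough to show that a vertex $z$ that is solitary for $v$ in $\varphi'$ is not crowded. Switch $v$ and $z$ in $\varphi'$ to obtain an optimal coloring $\varphi''$. In $\varphi''$ the red set is $(R\setminus\{r\})\cup\{z\}$, and $z\notin R\setminus\{r\}$.

Let $r'\in R\setminus\{r\}$, and suppose $w\in X_{r'}$ is adjacent to $z$. We first check that $w$ is still solitary for $r'$ in $\varphi''$. If $z=r$, then $\varphi''=\varphi$ and this is clear. Otherwise $\varphi''$ differs from $\varphi$ in three places: $r$ has color $\varphi(v)$, the vertex $v$ has color $\varphi(z)$, and $z$ is red. The vertex $w$ is none of $r,v,z$, so it keeps its color. If $r$ is adjacent to $r'$, then $\varphi(v)\ne\varphi(w)$ by~\eqref{eq:reserve}. Also $\varphi(z)\ne\varphi(w)$, because $zw\in E(G)$. So no other neighbour of $r'$ has acquired the color of $w$, as required.

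Now apply Lemma~\ref{lem:local}(ii) to $z$ and $r'$ in $\varphi''$. Either $r'$ is a red port of $z$, or $w$ is a black port of $z$. Different choices of $r'$ give different ports, because the sets $X_{r'}$ are disjoint. Hence there are at most $2t$ choices of $r'$. Counting $r$ as well, $z$ has neighbours in at most $2t+1$ of the sets.
\end{proof}

Apply Lemma~\ref{lem:round} with $p=2t$ to the sets $X_r$ and the sets $N(z)\cap\bigcup_{r\in R}X_r$, where $z$ ranges over the crowded vertices. Claim~\ref{cl:crowded} verifies the hypothesis. We obtain vertices $v_r\in X_r$ such that each crowded vertex is adjacent to at most
\[
\frac{\Delta}{m}+2t\le t+1+\frac{3t}{2}+2t=\frac{9t}{2}+1
\]
of them. Every other vertex is adjacent to at most $2t+1$ of them.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Take the coloring from Lemma~\ref{lem:load}, and let $R$ be its red set. Let $H$ be the graph on $R$ in which two vertices are adjacent if their distance in $G$ is at most $2$. It suffices to show $\chi(H)\le7t^2$.

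Each edge $vw$ of $H$ distributes one unit of charge to its ends, as follows.
\begin{itemize}
\item If $vw\in E(G)$, each end receives $1/2$.
\item Otherwise fix a common neighbour $z$ of $v$ and $w$. By Lemma~\ref{lem:local}(ii), $z$ is a port of at least one of them. If it is a port of both, each receives $1/2$. If it is a port of only one, that one receives $1$.
\end{itemize}
All charge received by a red vertex $w$ is associated with one of its ports $z$. There are three cases.
\begin{itemize}
\item If $z$ is red, it has at most $t$ red neighbours and is a port of each. It accounts for at most $t/2$, including the charge from the edge $wz$.
\item If $z$ is black and not heavy, it has at most $t$ red neighbours besides $w$. It accounts for at most $t$.
\item If $z$ is heavy, it is a port of all its red neighbours by Lemma~\ref{lem:local}(iii). It accounts for at most $(\lambda-1)/2$.
\end{itemize}
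Suppose $w$ has $\rho$ red neighbours. By Lemma~\ref{lem:local}, it has at most $2(t-\rho)$ black ports, of which at most $t-\rho$ are heavy. Since $(\lambda-1)/2\ge t$, its total charge is at most
\[
\frac{\rho t}{2}+(t-\rho)\left(t+\frac{\lambda-1}{2}\right)\le\frac{t(2t+\lambda-1)}{2}.
\]
Consequently every subgraph of $H$ has average degree at most $t(2t+\lambda-1)$. Greedy coloring gives
\[
\chi(H)\le t\bigl(2t+\lfloor9t/2\rfloor\bigr)+1\le7t^2 .
\]
The last inequality is an equality for $t=1$, and for $t\ge2$ it follows from $t^2/2\ge1$. \qed

\section{Proof of Theorem~\ref{thm:general}}

We keep the notation of Section~\ref{sec:main}. The same red set works for every distance.

\begin{lemma}\label{lem:dist}
Let $R$ be the red set of the coloring $\varphi$ given by Lemma~\ref{lem:load}. For every $d\ge2$, the set $R$ can be split into $40dt^2\Delta^{d-2}$ sets that are $d$-packings of $G$.
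\end{lemma}

\begin{proof}
Let $v,w\in R$ be at distance $\ell\ge2$, and let $v=z_0,z_1,\ldots,z_\ell=w$ be a shortest path. Put $\varphi_0=\varphi$. As long as $z_{i+1}$ is solitary for $z_i$ in $\varphi_i$, switch them to obtain $\varphi_{i+1}$. Say that the path is \emph{good from $v$} if this process stops at some $i\le\ell-2$, that is, if $z_{i+1}$ is a port of $z_i$ in $\varphi_i$ for some such $i$.

We claim that the path is good from $v$ or its reverse is good from $w$. Suppose it is not good from $v$. Then in $\varphi_{\ell-2}$ the vertices $z_{\ell-2}$ and $w$ are red and nonadjacent, and $z_{\ell-1}$ is solitary for $z_{\ell-2}$. By Lemma~\ref{lem:local}(ii), $z_{\ell-1}$ is a port of $w$ in $\varphi_{\ell-2}$. This coloring differs from $\varphi$ only on $z_0,\ldots,z_{\ell-2}$, none of which is adjacent to $w$. So $z_{\ell-1}$ is a port of $w$ in $\varphi$, and the reverse path is good from $w$.

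Next we count the paths of length $\ell$ that are good from a fixed $v\in R$. There are $\ell-1$ choices of the stopping index $i$. The vertices $z_1,\ldots,z_i$ determine $\varphi_i$, so there are then at most $2t$ choices of $z_{i+1}$. Each of the other $\ell-2$ internal vertices can be chosen in at most $\Delta$ ways. The last vertex lies in $R$, so it can be chosen in at most $\lambda\le5t$ ways. This gives at most $10(\ell-1)t^2\Delta^{\ell-2}$ paths.

Let $H_d$ be the graph on $R$ joining vertices at distance at most $d$ in $G$. Orient each edge of $H_d$ that is not an edge of $G$ away from an end from which a shortest path is good. Orient the remaining edges arbitrarily. Every out-degree is at most
\[
t+\sum_{\ell=2}^d10(\ell-1)t^2\Delta^{\ell-2}\le t+20(d-1)t^2\Delta^{d-2}.
\]
A graph with an orientation of maximum out-degree $c$ is $2c$-degenerate. Hence
\[
\chi(H_d)\le2t+1+40(d-1)t^2\Delta^{d-2}\le40dt^2\Delta^{d-2}. \qedhere
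\]
\end{proof}

Let $k_d$ be the number of entries of $S$ equal to $d$, so that $w_\Delta(S)=\sum_{d=2}^Dk_d\Delta^{2-d}$.

\medskip\noindent\textbf{Proof of (a).}
Since $\sum_{d=2}^Dd\le D^2$, some $d$ satisfies $k_d\ge40dt^2\Delta^{d-2}$. Apply Lemma~\ref{lem:dist} with this $d$. \qed

\medskip\noindent\textbf{Proof of (b).}
Assume that all graphs of maximum degree at most $\Delta$ are packing $S$-colorable. We show that $w_\Delta(S)\ge(4D)^{1-D}t^2$.

If $\Delta<4D$, consider $K_{\Delta+1}$. It forces $S$ to have more than $t$ entries larger than $1$. Since $t<4D$, we get $w_\Delta(S)\ge t(4D)^{2-D}\ge(4D)^{1-D}t^2$.

Now let $\Delta\ge4D$, and put
\[
e=\left\lceil\frac t2\right\rceil,\qquad
m=\Delta+1-e,\qquad
P=\left\lfloor\frac{me}{2D}\right\rfloor,\qquad
h=\left\lfloor\frac{\Delta}{D}\right\rfloor .
\]
Then $m\ge\Delta/2$, $P\ge1$, and $h\ge\Delta/(2D)$. Let $N_2=\lceil e/2\rceil$, and let $N_d=(P+1)h^{d-3}$ for $3\le d\le D$. These numbers satisfy
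\begin{equation}\label{eq:Nd}
N_d\ge\frac e2\left(\frac{\Delta}{4D}\right)^{d-2}\qquad(2\le d\le D).
\end{equation}

Take $N=N_2N_3\cdots N_D$ disjoint copies of $K_m$, indexed by $\prod_{d=2}^D\{1,\ldots,N_d\}$. A \emph{$d$-line} is a set of $N_d$ copies whose indices agree outside the coordinate $d$. We add edges and vertices as follows.
\begin{itemize}
\item In each $2$-line, join every two cliques by a perfect matching.
\item In each $3$-line, join every two cliques by one edge.
\item For $d\ge4$, split each $d$-line into $P+1$ groups of $h^{d-3}$ cliques. For each pair of these groups, add a new copy of the Cartesian product of $d-4$ graphs $K_h$; for $d=4$ this is a single vertex. Join each clique of the two groups to this copy by one edge, so that every vertex of the copy receives $2h$ such edges.
\end{itemize}
A vertex added for a $d$-line has degree at most $(d-4)(h-1)+2h\le\Delta$. After the first step, each clique vertex has degree $\Delta-e+N_2-1\le\Delta-e/2$. The other steps attach $(D-2)P\le me/2$ edges to each clique, and we distribute their ends so that no degree exceeds $\Delta$.

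Any two vertices in the cliques of a $d$-line are at distance at most $d$. For $d=2,3$ this is immediate. For $d\ge4$, any two cliques of the line are attached to a common graph of diameter at most $d-4$. Hence a $d$-packing contains at most $N/N_d$ clique vertices.

On the other hand, $\Delta-t$ independent sets miss at least $m-(\Delta-t)=t+1-e\ge t/2$ vertices of every clique. A packing $S$-coloring of this graph therefore gives, by~\eqref{eq:Nd},
\[
\frac t2\le\sum_{d=2}^D\frac{k_d}{N_d}\le\frac2e\,(4D)^{D-2}\,w_\Delta(S).
\]
Since $e\ge t/2$ and $4D\ge8$, it follows that $w_\Delta(S)\ge(4D)^{1-D}t^2$. \qed

\section{Proof of Theorem~\ref{thm:exact}}

The following lemma holds for every $\Delta\ge3$. Hall's theorem was used in a similar way in~\cite{MEA} to hit the triangles of claw-free subcubic graphs.

\begin{lemma}\label{lem:hit}
Every graph $G$ of maximum degree at most $\Delta$ has a $2$-packing $A$ and a $3$-packing $B$ such that $G-(A\cup B)$ has no clique on $\Delta$ vertices.
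\end{lemma}

\begin{proof}
Passing to a supergraph cannot increase distances or destroy cliques, so we may assume that $G$ is $\Delta$-regular. A copy of $K_{\Delta+1}$ is then a component; we put one of its vertices in $A$ and another in $B$. So assume there is no such copy.

If two different $\Delta$-cliques share a vertex, their union lies in the closed neighbourhood of that vertex. It therefore induces $K_{\Delta+1}$ minus an edge $xy$. We call this union a \emph{double block}, and call its vertices other than $x$ and $y$ \emph{inner}. Inner vertices have no neighbour outside the block, while $x$ and $y$ have one each. Since $\Delta\ge3$, no third $\Delta$-clique meets a double block. A $\Delta$-clique that meets no other $\Delta$-clique is a \emph{single block}.

The blocks are pairwise disjoint, and
\begin{equation}\label{eq:one}
\text{each vertex of a block has at most one neighbour outside that block.}
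\end{equation}
If $u$ has such a neighbour, we denote it by $u^*$. Our task is to select a vertex in each single block and an inner vertex in each double block.

Partition $V(G)$ into \emph{units}, namely the blocks and the remaining one-vertex sets. Exactly $\Delta$ edges leave each single block, and at most $\Delta$ edges leave each unit. By Hall's theorem, we can choose a vertex $u_Q$ in each single block $Q$ so that the vertices $u_Q^*$ lie in pairwise different units. For a double block $Q$, let $u_Q$ be any inner vertex.

Let $\mathcal C$ consist of all double blocks, together with all single blocks $Q$ for which $u_Q^*$ lies in a block. Let $\mathcal B$ be a maximal subfamily of $\mathcal C$ with no edge between any two of its members, and put
\[
B=\{u_Q:Q\in\mathcal B\}.
\]
The set $A$ contains one vertex from each block $Q\notin\mathcal B$, chosen as follows. If $Q$ is a single block in $\mathcal C$, we take a vertex of $Q$ with a neighbour in a member of $\mathcal B$; one exists by maximality. Otherwise we take $u_Q$. Then $A\cup B$ meets every $\Delta$-clique.

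To see that $A$ is a $2$-packing, let $a\in A$ lie in the block $Q$. Then $N[a]$ consists of vertices of $Q$ and possibly $a^*$. If $a^*$ exists, it lies in a member of $\mathcal B$ or in no block, so it is not in a block that meets $A$. Moreover, different vertices of $A$ have different outside neighbours. This follows from~\eqref{eq:one} for neighbours in members of $\mathcal B$, and from the choice of the $u_Q$ for neighbours in no block. Hence the closed neighbourhoods of the vertices of $A$ are pairwise disjoint.

To see that $B$ is a $3$-packing, let $Q,Q'\in\mathcal B$ be distinct, and put $u=u_Q$ and $v=u_{Q'}$. Whenever they exist, $u^*$ and $v^*$ lie in blocks. These blocks are different from each other, and they are not in $\mathcal B$, since each is joined to a member of $\mathcal B$. So $N[u]$ and $N[v]$ are disjoint. There is no edge between $Q$ and $Q'$. By~\eqref{eq:one}, the only neighbour of $u^*$ outside its own block is $u$, and likewise for $v^*$. Thus no edge joins $N[u]$ to $N[v]$, and $d_G(u,v)\ge4$.
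\end{proof}

Corollary~\ref{cor:cubic} follows at once. Under its hypothesis, $G-(A\cup B)$ has no induced odd cycle, so it is bipartite.

We now complete the proof of Theorem~\ref{thm:exact}. Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge\Delta_0$, and take $A$ and $B$ from Lemma~\ref{lem:hit}. The graph $G-(A\cup B)$ is $(\Delta-1)$-colorable. This follows from Theorem~\ref{thm:reed} if its maximum degree is $\Delta$, and from Brooks' theorem otherwise. Hence $G$ is packing $(1^{\Delta-1},2,3)$-colorable. Since every $3$-packing is a $2$-packing, the stated condition is sufficient.

For necessity, note that each $\Delta$-clique must contain a vertex from one of the last $k$ color classes. We consider the three ways in which the condition can fail.

\medskip\noindent\textbf{Case 1:} $k=1$.

The graph $K_{\Delta+1}$ has no such coloring.

\medskip\noindent\textbf{Case 2:} $s_1\ge3$.

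Take $\Delta+1$ disjoint copies of $K_\Delta$, and join every two of them by an edge, using each vertex once. This graph is $\Delta$-regular and has diameter $3$. A coloring of it requires $k\ge\Delta+1$, a contradiction.

\medskip\noindent\textbf{Case 3:} $k\ge2$, $s_1=2$, and $s_2\ge4$.

Take $\lfloor\Delta/2\rfloor$ disjoint copies of $K_\Delta\,\square\,K_2$. In each copy, delete one edge between the two cliques. Join both ends of every deleted edge to one new vertex $z$. The resulting graph has maximum degree $\Delta$.

Any two vertices of the same copy are at distance at most $2$, so the class corresponding to $s_1$ meets at most one of the two cliques of that copy. Each copy therefore contains a vertex from one of the last $k-1$ classes. Every vertex is within distance $2$ of $z$, so each of those classes has at most one vertex. Hence $k-1\ge\lfloor\Delta/2\rfloor$, contradicting $k\le\Delta/2$. \qed

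\section{Concluding Remarks}

The constant $7$ in Theorem~\ref{thm:main} is unlikely to be optimal. It cannot be taken below $1$: if $t-1$ is a prime power, the polarity graph~\cite{Br} has maximum degree $t$, diameter $2$, and $t^2-t+1$ vertices. It would be interesting to know whether $k(\Delta,t)\le t^2+O(t)$ holds uniformly in $\Delta$.

The Borodin--Kostochka conjecture would extend Theorem~\ref{thm:exact} to every $\Delta\ge9$. For smaller $\Delta$, cliques are not the only obstructions to $(\Delta-1)$-colorability, so Lemma~\ref{lem:hit} does not suffice. In particular, Question~\ref{q:GT} needs a further idea to deal with longer odd cycles.

When $\Delta$ is much larger than $t$, we expect the products of two complete graphs used in Section~\ref{sec:main} to be extremal. Theorem~\ref{thm:exact} confirms this for $t=1$.

\begin{conj}
For every $t\ge1$ and all sufficiently large $\Delta$, we have $k(\Delta,t)=\lfloor(t+2)^2/4\rfloor$.
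\end{conj}

\end{document}
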